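\documentclass[12pt,journal,final,onecolumn]{IEEEtran}

\makeatletter
\let\proof\@undefined
\let\endproof\@undefined
\makeatother

\usepackage{amsmath,amssymb,amsthm,bm,cite}

\newcommand{\defeq}{\triangleq}
\newcommand{\Pp}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\abs}[1]{\lvert{#1}\rvert}
\newcommand{\norm}[1]{\lVert{#1}\rVert}
\newcommand{\ald}{\bar{\alpha}}
\newcommand{\bH}{\bm{H}}
\newcommand{\bG}{\bm{G}}
\newcommand{\bM}{\bm{M}}
\newcommand{\Lbuc}{\Lambda^{\mathsf{BUC}}}
\newcommand{\Lbmc}{\Lambda^{\mathsf{BMC}}}
\newcommand{\hLbuc}{\widehat{\Lambda}^{\mathsf{BUC}}}
\newcommand{\hLbmc}{\widehat{\Lambda}^{\mathsf{BMC}}}

\newtheorem{lemma}{Lemma}
\newtheorem{theorem}[lemma]{Theorem}

\begin{document}

\title{A Short Proof of the Scaling of the Balanced Unicast and Multicast
Capacity Regions}
\author{Claude}
\date{Autonomous unpublished manuscript}
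\maketitle

\begin{abstract}
We revisit the theorem of Niesen, Gupta, and Shah that $O(n)$ cuts
determine, up to a factor $n^{o(1)}$, the balanced unicast and multicast
capacity regions of a random extended wireless network with $n$ nodes. We
give a short, self-contained proof for every path-loss exponent $\alpha>2$
and for both fast and slow fading. No earlier scaling law is used. Both the
inner and the outer bound follow from one elementary estimate on the norm of
the channel matrix between two separated squares. The proof also lowers the
factor in the outer bound from $O(\log^6(n))$ to $O(\log^2(n))$, and its
physical layer loses only a poly-logarithmic factor.
\end{abstract}

\section{Introduction}
\label{sec:intro}

Most scaling laws for wireless networks concern a single traffic pattern.
Niesen, Gupta, and Shah \cite{ngs} proved one that covers all balanced
unicast and multicast traffic at once: up to a factor $n^{o(1)}$, such
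traffic is achievable exactly when it overloads no single node and no dyadic
square. In this paper, we derive their result directly from textbook facts.

\subsection{Related Work}

The study of throughput scaling began with Gupta and Kumar \cite{gup}, who
analyzed multi-hop communication. For Gaussian fading channels and random
source-destination pairing, \"Ozg\"ur, L\'ev\^eque, and Tse \cite{ozg} found
the scaling exponent for all $\alpha\geq 2$; see also the monograph
\cite{mono}. Their scheme is hierarchical cooperation, operated in bursts.
Their converse separates the receivers near a cut from the remaining ones and
bounds the power that reaches the latter. We use all three of these ideas.

The only earlier proof we know of the result on capacity regions is the one
in \cite{ngs}. It routes traffic over a tree of dyadic squares, as we do, and
it imports two substantial results. The first is the hierarchical relaying
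theorem of \cite{nie}. That scheme has a multiple-access phase with
quantizers and matched filters, a broadcast phase, and a branching factor
that grows with $n$, and its analysis has to be modified for slow fading. The
second is the estimate of the capacity of a cut from \cite{ozg,nie}, which
rests on a moment computation for a normalized random matrix.

The closest predecessor of our physical layer is the two-phase recursion for
all-to-all traffic of \"Ozg\"ur and L\'ev\^eque \cite{ozl} and of Xie
\cite{xie}, in which only receivers cooperate. These papers take the rate of
the underlying multiple-antenna links from \cite{ozg}, which assumes fast
fading, and their schemes lose more than a poly-logarithmic factor. For
\emph{dense} networks under fast fading, Niesen \cite{nia} gave a short proof
by interference alignment. It does not supply the power gain that extended
networks need when $\alpha<3$.

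Three further tools are borrowed. Haddad and L\'ev\^eque \cite{had} bound the
norm of a line-of-sight channel matrix through its blocks at several scales.
Our particular decomposition into blocks is that of the fast multipole method
\cite{gre}. Routing over a tree through random representatives of its
vertices is the access-tree technique of \cite{mag}, a descendant of
\cite{val}.

\subsection{Our Contributions}

We replace both imported results by short direct arguments, based on two
observations.

First, a single property of the fading suffices. The channel matrix between
two squares of sidelength $r$ at distance $d\geq r$ has norm
$O(rd^{-\alpha/2})$. Summed over scales, this limits the power crossing a
cut, which gives the converse. The same \emph{upper} bound limits the
interference at the output of a matched filter, which gives achievability.
Once it is established, fast and slow fading need no separate treatment.

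Second, the recursion for all-to-all traffic contracts when each level is
charged for the energy it actually uses. Shrinking the clusters by a factor
$k$ multiplies the load per node pair by $O(k^2)$, but divides the cost per
bit by $k^\alpha$. Since $\alpha>2$, a large \emph{constant} $k$ absorbs all
constant losses. A one-line induction then replaces the optimization of the
depth and the cluster sizes of the hierarchy.

\subsection{Organization}

Section \ref{sec:model} recalls the model, and Section \ref{sec:main} states
the theorems. Section \ref{sec:schemes} outlines the communication scheme.
The proofs occupy Sections \ref{sec:aux} and \ref{sec:proof}. Section
\ref{sec:discussion} records some by-products, and Section
\ref{sec:conclusions} concludes.

\section{Models and Notation}
\label{sec:model}

The models are those of \cite{ngs}.

\subsection{Network Model}

A set $V$ of $n$ nodes is placed independently and uniformly at random on
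$[0,\sqrt{n}]^2$. At time $t$, node $v$ observes
\begin{equation*}
    y_v[t] = \sum_{u\neq v}h_{u,v}[t]x_u[t]+z_v[t],
    \qquad
    h_{u,v}[t] \defeq \abs{u-v}^{-\alpha/2}\exp(\sqrt{-1}\,\theta_{u,v}[t]).
\end{equation*}
Here $\alpha>2$, and $\abs{u-v}$ is Euclidean distance. Each input $x_u$ has
average power at most $1$. The noise terms are independent and identically
distributed (i.i.d.) circularly symmetric complex Gaussians of variance $1$.
At each time the phases $\theta_{u,v}[t]$ are i.i.d.\ and uniform on
$[0,2\pi)$, and they are known to all nodes. Under \emph{fast fading} the
array of phases is stationary and ergodic in $t$. Under \emph{slow fading} it
is constant in $t$.

We write $\bH$ for the matrix with entry $h_{u,v}$ in row $v$ and column $u$,
and $\bH_{B,A}$ for its submatrix with receivers $B$ and transmitters $A$.

\subsection{Traffic Model}

A \emph{multicast traffic matrix} $\lambda$ specifies, for each $u\in V$ and
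$W\subset V$, the rate $\lambda_{u,W}\geq 0$ of a message from $u$ that every
node of $W$ must decode. All messages are independent. A \emph{unicast
traffic matrix} is one supported on the sets $W=\{w\}$. The traffic leaving a
set $S\subset V$ is
\begin{equation*}
    \lambda(S) \defeq \sum_{u\in S}\ \sum_{W:\,W\setminus S\neq\emptyset}\lambda_{u,W},
\end{equation*}
and so the traffic entering $S$ is $\lambda(S^c)$.

For each integer $\ell\geq 0$, divide $[0,\sqrt{n}]^2$ into $4^\ell$ squares
of sidelength $s_\ell\defeq 2^{-\ell}\sqrt{n}$. We call these the
\emph{$s_\ell$-squares}, and use the same letter for a square and for the set
of nodes in it. Put
\begin{equation*}
    L \defeq \Big\lfloor\tfrac{1}{2}\log(n)\big(1-\log^{-1/2}(n)\big)\Big\rfloor,
\end{equation*}
and fix $\gamma(n)=n^{o(1)}$. A traffic matrix is \emph{balanced} if
\begin{equation}
    \label{eq:balanced}
    \lambda(S^c)\leq\gamma(n)\lambda(S)
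    \quad\text{for every $s_\ell$-square $S$ with $1\leq\ell\leq L$.}
\end{equation}
The \emph{balanced unicast} and \emph{balanced multicast capacity regions}
$\Lbuc(n)$ and $\Lbmc(n)$ consist of the achievable balanced traffic matrices
of the respective kind.

\subsection{Notational Conventions}

Logarithms are to base $2$, $n$ is large, and $\ald\defeq\min\{3,\alpha\}$.
The letter $K$ denotes positive constants that depend only on $\alpha$ and may
change from one occurrence to the next. We write $\norm{\cdot}$ for the
Euclidean norm of a vector and the spectral norm of a matrix, and
$d(\cdot,\cdot)$ for the $\ell_\infty$ distance between points or closed
squares.

A \emph{scale} is a sidelength $s_\ell\geq\log(n)$. There are at most
$\log(n)$ scales, and the smallest one, $r_0$, is less than $2\log(n)$. Since
$s_L$ is within a factor $2$ of $2^{\sqrt{\log(n)}/2}$, it is a scale, and
$s_L=n^{o(1)}$.

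Let $r$ be a scale. Two $r$-squares are \emph{neighbors} if they are equal or
share a side or a corner. Otherwise they are at distance at least $r$. Write
$u\sim_r v$ if the $r$-squares containing $u$ and $v$ are neighbors. The pair
$(u,v)$ has \emph{range} $r$ if $u\sim_{2r}v$ but $u\not\sim_r v$. We use the
following immediate facts.
\begin{itemize}
    \item Every pair with $u\not\sim_{r_0}v$ has exactly one range $r$, and
        then $r\leq d(u,v)\leq 4r$.
    \item Whether $(u,v)$ has range $r$ depends only on the two $r$-squares
        involved. If it does, either square confines the other to a
        $6\times 6$ block of $r$-squares.
\end{itemize}
Finally, since $\alpha>2$,
\begin{equation}
    \label{eq:lattice}
    \sum_{j\in\mathbb{Z}^2}(1+\norm{j}_\infty)^{-\alpha}\leq K.
\end{equation}

\section{Main Results}
\label{sec:main}

Consider the cut constraints
\begin{equation}
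    \label{eq:cuts}
    \begin{aligned}
        \lambda(S) & \leq s_\ell^{4-\ald}=(4^{-\ell}n)^{2-\ald/2}
        && \text{for every $s_\ell$-square $S$ with $1\leq\ell\leq L$,} \\
        \lambda(\{u\})+\lambda(\{u\}^c) & \leq 1
        && \text{for every $u\in V$.}
    \end{aligned}
\end{equation}
Let $\hLbuc(n)$ and $\hLbmc(n)$ be the sets of balanced unicast and balanced
multicast traffic matrices that satisfy \eqref{eq:cuts}. For a sufficiently
large constant $K$, set
\begin{equation*}
    b_1(n) \defeq \frac{1}{K\log^{\alpha+6}(n)\big(\gamma(n)+s_L^{\ald-2}\big)}
    = n^{-o(1)},
    \qquad
    b_2(n) \defeq K\log^2(n).
\end{equation*}

\begin{theorem}
    \label{thm:unicast}
    Let $\alpha>2$, and let the fading be fast or slow. With probability
    $1-o(1)$ as $n\to\infty$,
    \begin{equation*}
        b_1(n)\hLbuc(n)\subset\Lbuc(n)\subset b_2(n)\hLbuc(n).
    \end{equation*}
\end{theorem}

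\begin{theorem}
    \label{thm:multicast}
    Let $\alpha>2$, and let the fading be fast or slow. With probability
    $1-o(1)$ as $n\to\infty$,
    \begin{equation*}
        b_1(n)\hLbmc(n)\subset\Lbmc(n)\subset b_2(n)\hLbmc(n).
    \end{equation*}
\end{theorem}

These are Theorems 1 and 2 of \cite{ngs}, where the outer factor is
$O(\log^6(n))$. The probability refers to the node placement and, under slow
fading, also to the phases.

\section{Communication Schemes}
\label{sec:schemes}

We measure time and energy by one number. Fix the network, and let a
parameter $N$ tend to infinity. A message of \emph{size} $c$ consists of $cN$
bits (we omit rounding). The \emph{cost} of delivering a collection of
messages is the infimum of the $\tau$ for which this can be done, with error
probability tending to zero, in at most $\tau N$ channel uses and with every
node spending energy at most $\tau N$ in every realization. If messages of
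sizes $\lambda_{u,W}$ have cost less than $\tau$, then $\lambda/\tau$ is
achievable, since we may pad the scheme with silence to length $\tau N$.

Multiplying all sizes by $c$ multiplies the cost by $c$, and deliveries made
one after another cost at most the sum of their costs. This remains true when
a later delivery carries bits produced by an earlier one. Indeed, adding
fresh shared random bits modulo two makes any payloads uniform and
independent of each other, of the fading, and of the noise. All shared
randomness, including random codebooks, can be fixed at the end to a value
for which the error probability is at most its average.

The central quantity is, for a scale $R$,
\begin{equation*}
    T(R) \defeq \text{the cost of delivering a message of size $1$ from $u$
    to $w$ for all pairs $u\sim_R w$.}
\end{equation*}
We show that $T(R)$ is at most $R^{\ald}$ times a power of $\log(n)$. To send
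over distance $R$, all nodes of a square of sidelength $R/k$ transmit their
messages for one destination simultaneously. The nodes around that
destination round their observations and forward them to it, which is an
instance of the same task at scale $R/k$. For $\alpha>3$ we use multi-hop
communication instead. General traffic is then routed over the tree of dyadic
squares, at the price of two such exchanges per level.

\section{Auxiliary Lemmas}
\label{sec:aux}

Section \ref{sec:regular} contains all that we need about the random
placement and the random phases. Section \ref{sec:converse} deduces the
bounds on cuts, and Section \ref{sec:achievability} the bound on $T(R)$.

\subsection{Regularity Lemma}
\label{sec:regular}

Call the node placement \emph{regular} if distinct nodes are at Euclidean
distance at least $1/n$, and if $r^2/2\leq\abs{A}\leq 2r^2$ for every scale
$r$ and every $r$-square $A$. Call $\bH$ \emph{good} if
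\begin{equation}
    \label{eq:good}
    \norm{\bH_{B,A}}\leq 14\,r\,d(A,B)^{-\alpha/2}
\end{equation}
for every scale $r$ and all $r$-squares $A,B$ that are not neighbors.
Otherwise call it \emph{bad}.

\begin{lemma}
    \label{thm:regular}
    The placement is regular with probability $1-o(1)$. For each regular
    placement, $\bH$ is bad with probability at most $n^2e^{-\log^2(n)}$.
\end{lemma}
\begin{proof}
    Two given nodes are within distance $1/n$ with probability at most
    $\pi n^{-3}$. By the Chernoff bound, a given $r$-square contains too few
    or too many nodes with probability at most $2e^{-r^2/8}$. There are at
    most $n$ squares over all scales, and $r\geq\log(n)$, so a union bound
    proves the first claim.

    For the second we use the standard net argument \cite[Section 4.4]{ver}.
    The matrix $\bM\defeq d(A,B)^{\alpha/2}\bH_{B,A}$ has at most $2r^2$ rows
    and at most $2r^2$ columns. Its entries are independent, have mean zero,
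    and have modulus at most $1$. For unit vectors $\bm{a},\bm{b}$, the
    quantity $\operatorname{Re}(\bm{b}^\dagger\bM\bm{a})$ is thus a sum of
    independent centered terms bounded by $\abs{a_u}\abs{b_v}$, and the
    squares of these bounds sum to $1$. Hoeffding's inequality gives
    \begin{equation*}
        \Pp\big(\operatorname{Re}(\bm{b}^\dagger\bM\bm{a})>7r\big)\leq e^{-49r^2/2}.
    \end{equation*}
    The unit sphere of $\mathbb{C}^m$ has a $1/4$-net of at most $9^{2m}$
    points, and $\norm{\bM}$ is at most twice the maximum of
    $\operatorname{Re}(\bm{b}^\dagger\bM\bm{a})$ over two such nets. Hence
    \eqref{eq:good} fails with probability at most
    $9^{8r^2}e^{-49r^2/2}\leq e^{-r^2}$. Now sum over the at most $n^2$ pairs
    of squares.
\end{proof}

From here on we fix a regular placement. Of the phases we assume only that
\begin{equation}
    \label{eq:standing}
    \text{$\{\bH[t]\}_t$ is stationary and ergodic, and }
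    \Pp(\bH\text{ is bad})\leq n^{-\alpha-4}.
\end{equation}
Under fast fading this holds by Lemma \ref{thm:regular}. Under slow fading we
condition on $\bH$. It is good with probability $1-o(1)$, and a constant good
matrix satisfies \eqref{eq:standing}.

\subsection{Converse Lemma}
\label{sec:converse}

\begin{lemma}
    \label{thm:converse}
    Let $\lambda$ be an achievable multicast traffic matrix. For every node
    $u$, every scale $s$, and every $s$-square $S$,
    \begin{equation*}
        \lambda(\{u\})+\lambda(\{u\}^c)\leq K\log(n),
        \qquad
        \lambda(S)\leq K\log^2(n)s^{4-\ald}.
    \end{equation*}
\end{lemma}
\begin{proof}
    For any $S\subset V$, the cut-set bound (cf.\ \cite[Theorem
    15.10.1]{cov}) reads\footnote{For completeness: the nodes of $S^c$ jointly
    decode all messages counted in $\lambda(S)$. Apply Fano's inequality
    conditionally on the other messages and on the fading. Together with the
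    past outputs in $S^c$, these determine the current inputs in $S^c$. By the
    chain rule, time $t$ therefore contributes at most
    $h(\bH_{S^c,S}[t]\bm{x}_S[t]+\bm{z}_{S^c}[t]\mid\bH[t])-h(\bm{z}_{S^c}[t])$.
    Choosing $t$ uniformly at random, and using stationarity and the
    maximum-entropy property of the Gaussian law, gives \eqref{eq:cutset}.}
    \begin{equation}
        \label{eq:cutset}
        \lambda(S)\leq\sup_{\bm{x}}\E\log\det(\bm{I}+\bm{\Sigma}),
        \qquad
        \bm{\Sigma}\defeq\bH_{S^c,S}\,\E(\bm{x}\bm{x}^\dagger\mid\bH)\,\bH_{S^c,S}^\dagger.
    \end{equation}
    The supremum is over random vectors $\bm{x}=(x_u)_{u\in S}$ with
    $\E\abs{x_u}^2\leq 1$, which may depend on $\bH$ in any way. Fix such an
    $\bm{x}$, and let $P_v\defeq\Sigma_{v,v}$ be the power received at $v$.
    Since $\abs{h_{u,v}}^2\leq n^\alpha$, the Cauchy--Schwarz inequality gives
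    $\E P_v\leq n^{\alpha+2}$.

    If $S$ or $S^c$ is a single node, then $\bm{\Sigma}$ has rank at most one,
    so that $\det(\bm{I}+\bm{\Sigma})=1+\sum_vP_v$. Jensen's inequality yields
    $\lambda(S)\leq\log(1+n^{\alpha+3})$, which proves the first claim.

    Now let $S$ be an $s$-square. Let $F$ be the set of nodes $v$ with
    $v\not\sim_{r_0}u$ for all $u\in S$. The other nodes of $S^c$ lie in a
    ring of $r_0$-squares around $S$, so there are at most $Ksr_0$ of them.
    Hadamard's inequality gives
    $\log\det(\bm{I}+\bm{\Sigma})\leq\sum_v\log(1+P_v)$. We use Jensen's
    inequality for $v\notin F$, and $\log(1+P)\leq 2\min\{\sqrt{P},P\}$ for
    $v\in F$, to obtain
    \begin{equation}
        \label{eq:three}
        \E\log\det(\bm{I}+\bm{\Sigma})
        \leq Ksr_0\log(n)
        +2\sum_{v\in F}\E\big(\ind_{\text{bad}}\sqrt{P_v}\big)
        +2\,\E\big(\ind_{\text{good}}\norm{\bH_{F,S}\bm{x}}^2\big).
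    \end{equation}
    The first term is at most $K\log^2(n)s^{4-\ald}$. By Cauchy--Schwarz and
    \eqref{eq:standing}, the second is at most
    $2n(n^{-\alpha-4}n^{\alpha+2})^{1/2}=2$.

    For the third term, write $\bH_{F,S}=\sum_r\bM_r$, where $\bM_r$ retains
    the entries of the pairs of range $r$. Partition $\bM_r$ into blocks
    according to the $r$-squares. Each block row and each block column has at
    most $36$ nonzero blocks. For good $\bH$, each block has norm at most
    $14r^{1-\alpha/2}$ by \eqref{eq:good}. By Cauchy--Schwarz within each
    block row,
    \begin{equation*}
        \norm{\bM_r}\leq 36\cdot 14\,r^{1-\alpha/2}.
    \end{equation*}
    Moreover, column $u$ of $\bM_r$ vanishes unless $u\in S$ is within
    distance $4r$ of the boundary of $S$. With $m\defeq\min\{r,s\}$, there are
    at most $Ksm$ such nodes. Hence
    \begin{equation}
        \label{eq:onescale}
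        \E\big(\ind_{\text{good}}\norm{\bM_r\bm{x}}^2\big)
        \leq Kr^{2-\alpha}sm
        \leq Ksm^{3-\ald}
        \leq Ks^{4-\ald}.
    \end{equation}
    There are at most $\log(n)$ scales. By the triangle inequality in $L^2$,
    the third term of \eqref{eq:three} is therefore at most
    $K\log^2(n)s^{4-\ald}$.
\end{proof}

\subsection{Achievability Lemmas}
\label{sec:achievability}

We begin with a form of the familiar fact that interference can be treated as
noise. In a \emph{slot}, each node $u$ of some set $U$ transmits
$\sqrt{p}\,\xi_u[t]$, and all other nodes are silent. The codewords $\xi_u$
come from independent codebooks whose entries are i.i.d.\ uniform signs. We
suppress the time index.

\begin{lemma}
    \label{thm:slot}
    Let $u\in U$, and let $\eta_u$ be a function of the current channel
    outputs, the current $\bH$, and fresh independent randomness. Suppose
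    that, whenever $\bH$ is good,
    \begin{equation*}
        \E(\xi_u\eta_u\mid\bH)=1,
        \qquad
        \E(\abs{\eta_u}^2\mid\bH)\leq\sigma^2.
    \end{equation*}
    Then, in a slot of length $4\sigma^2N$, a message of $N$ bits from $u$ can
    be decoded from the sequence $(\eta_u,\bH)$ with error probability tending
    to zero.
\end{lemma}
\begin{proof}
    Let $\mu\defeq\E(\xi_u\mid\eta_u,\bH)$. For good $\bH$ we have
    $\E(\mu\eta_u\mid\bH)=1$, and so $\E(\mu^2\mid\bH)\geq\sigma^{-2}$ by
    Cauchy--Schwarz. By Pinsker's inequality, a sign with mean $\mu$ has
    divergence at least $\mu^2/2$ from a uniform sign. Thus
    \begin{equation*}
        I(\xi_u;\eta_u,\bH)\geq\frac{\Pp(\bH\text{ is good})}{2\sigma^2}>\frac{1}{4\sigma^2}.
    \end{equation*}
    The other codewords are i.i.d., so the channel from $\xi_u$ to $\eta_u$ is
    memoryless given the fading. By the ergodic theorem, its normalized
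    information density converges to $I(\xi_u;\eta_u,\bH)$. Random coding
    therefore achieves every smaller rate.
\end{proof}

The next lemma uses plain time division. It is needed only at the smallest
scales.

\begin{lemma}
    \label{thm:base}
    For every scale $R$, we have $T(R)\leq KR^{\alpha+4}$.
\end{lemma}
\begin{proof}
    Color the $R$-squares by their two grid coordinates modulo $4$, and let
    the $16$ colors take turns. The squares $A$ of the current color work in
    parallel. Each serves its at most $36R^4$ pairs $(u,w)$ with $u\in A$ and
    $u\sim_Rw$, one pair per slot, at power $p=1$. For $j\neq 0$, the
    transmitter in the translate $A+4Rj$ is at distance at least
    $(4\norm{j}_\infty-2)R\geq 1+\norm{j}_\infty$ from $w$. By
    \eqref{eq:lattice}, noise and interference at $w$ have total power at most
    $K$. Since $\abs{u-w}\leq 3R$, Lemma \ref{thm:slot} applies to
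    $\eta_u\defeq y_w/h_{u,w}$ with $\sigma^2=KR^\alpha$. Each of the $KR^4$
    slots thus costs at most $KR^\alpha$.
\end{proof}

We come to the recursion. It is essential that its constant does not depend
on $k$.

\begin{lemma}
    \label{thm:recursion}
    There is a constant $K_1$, depending only on $\alpha$, such that
    \begin{equation*}
        T(2R)\leq T(R)+K_1k^4R^\alpha+K_1k^2\,T(R/k)
    \end{equation*}
    whenever $k\geq 2$ is a power of two and both $2R$ and $R/k$ are scales.
\end{lemma}
\begin{proof}
    The pairs with $u\sim_Rw$ are served at cost $T(R)$. It remains to serve
    the pairs of range $R$. Put $r\defeq R/k$, and call an ordered pair
    $(A,B)$ of $r$-squares a \emph{link} if the node pairs in $A\times B$ have
    range $R$. Either square of a link confines the other to a $6k\times 6k$
    block of $r$-squares.

    \emph{Transmission.} Color the $r$-squares by their two grid coordinates
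    modulo $8k$. Among the links with a given ordered pair of colors, $A$ and
    $B$ then determine each other. We use one slot for each ordered pair of
    colors and each positive integer $i\leq 2r^2$. In this slot, for every
    link $(A,B)$ with these colors and with $\abs{B}\geq i$, all nodes of $A$
    transmit their messages for the $i$-th node $w$ of $B$. They use power
    \begin{equation*}
        p\defeq R^\alpha/r^2\geq 1.
    \end{equation*}

    Fix a slot and one of its links $(A,B)$. Let $U$ be the set of all nodes
    that transmit in the slot, and let $\bG\defeq\sqrt{p}\,\bH_{B,U}$, with
    columns $\bm{g}_u$. The nodes of $B$ observe $\bm{y}=\bG\bm{\xi}+\bm{z}$.
    The set $U$ is a union of translates $A_j\defeq A+8Rj$. Any point of $A$
    and any point of $B$ are at $\ell_\infty$ distance between $R$ and $4R$,
    and so $d(A_j,B)\geq(1+\norm{j}_\infty)R$ for all $j\in\mathbb{Z}^2$.
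    Regularity, \eqref{eq:lattice}, and \eqref{eq:good} now give
    \begin{align}
        \label{eq:signal}
        \norm{\bm{g}_u}^2 & \geq p\,(r^2/2)(6R)^{-\alpha}=6^{-\alpha}/2
        && \text{for $u\in A$,} \\
        \label{eq:power}
        \E(\abs{y_v}^2\mid\bH) & \leq 1+p\sum\nolimits_j2r^2d(A_j,B)^{-\alpha}\leq K
        && \text{for $v\in B$,} \\
        \label{eq:norm}
        \norm{\bG}^2 & \leq p\sum\nolimits_j\norm{\bH_{B,A_j}}^2\leq K
        && \text{for good $\bH$,}
    \end{align}
    where the sums run over the translates that make up $U$.

    \emph{Decoding.} Each $v\in B$ rounds the real and imaginary parts of
    $y_v$ up or down to integers, independently at random and without bias.
    Call the result $q_v$, and write $\bm{q}=\bG\bm{\xi}+\bm{e}$. Given $\bH$
    and $\bm{\xi}$, the entries of $\bm{e}$ are independent, with mean zero
    and variance at most $2$. Once $w$ knows $\bm{q}$, it applies for each
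    $u\in A$ the matched filter
    \begin{equation*}
        \eta_u\defeq\bm{g}_u^\dagger\bm{q}/\norm{\bm{g}_u}^2.
    \end{equation*}
    Then $\E(\xi_u\eta_u\mid\bH)=1$. For good $\bH$, \eqref{eq:signal} and
    \eqref{eq:norm} yield
    \begin{equation*}
        \E(\abs{\eta_u}^2\mid\bH)
        \leq\frac{\norm{\bG^\dagger\bm{g}_u}^2+2\norm{\bm{g}_u}^2}{\norm{\bm{g}_u}^4}
        \leq\frac{\norm{\bG}^2+2}{\norm{\bm{g}_u}^2}
        \leq K.
    \end{equation*}
    By Lemma \ref{thm:slot}, slots of length $KN$ suffice. As $p\geq 1$, a
    slot costs at most $Kp$. All slots together cost at most
    $(8k)^4\cdot 2r^2\cdot Kp\leq K_1k^4R^\alpha$.

    \emph{Forwarding.} It remains to bring $\bm{q}$ to $w$. Written in unary
    with signs and delimiters, $q_v$ takes at most $2\abs{y_v}+6$ bits. Given
    the fading, these lengths are independent over time, and by
    \eqref{eq:power} their second moments are at most $K$. By Chebyshev's
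    inequality, the record of $v$ for one slot fits into $KN$ bits with
    probability tending to one as $N\to\infty$. If it does not, we declare an
    error. After all slots are over, $v$ holds one record for $w$ per link
    ending in $B$, and there are at most $36k^2$ such links. Since
    $v\sim_rw$, all records in the network can be delivered at cost
    $K_1k^2T(r)$.
\end{proof}

\begin{lemma}
    \label{thm:exchange}
    For every scale $R$,
    \begin{equation*}
        T(R)\leq K\log^4(n)R^\alpha
        \qquad\text{and}\qquad
        T(R)\leq K\log^{\alpha+5}(n)R^3.
    \end{equation*}
    In particular, $T(R)\leq K\log^{\alpha+5}(n)R^{\ald}$.
\end{lemma}
\begin{proof}
    Since $\alpha>2$, we can fix a power of two $k\geq 2$, depending only on
    $\alpha$, with $K_1k^{2-\alpha}\leq 1$. By Lemma \ref{thm:base}, there is
    $D=K\log^4(n)$ such that $D\geq K_1k^4$ and $T(R)\leq DR^\alpha$ for all
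    scales $R\leq kr_0$. For $R\geq kr_0$, Lemma \ref{thm:recursion} and
    induction give
    \begin{equation*}
        T(2R)
        \leq DR^\alpha+K_1k^4R^\alpha+K_1k^{2-\alpha}DR^\alpha
        \leq 3DR^\alpha
        \leq D(2R)^\alpha.
    \end{equation*}
    This is the first bound.

    For the second, choose one relay node in each $r_0$-square. A message from
    $u$ to $w$ goes to the relay of the square of $u$, then from relay to
    relay along that row of $r_0$-squares and along the column of $w$, and
    finally to $w$. Consider the routes of pairs $u\sim_Rw$ that visit a given
    $r_0$-square $C$. Both of their endpoints lie in the $3\times 3$ block of
    $R$-squares around $C$, and either $u$ is in the row of $C$ or $w$ is in
    its column. There are thus at most $2\cdot 6r_0R\cdot 18R^2$ such routes.
    Each hop joins two nodes $a\sim_{r_0}b$, and each such pair carries total
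    size at most $Kr_0R^3$.

    Cut every message into $n$ equal blocks and pipeline them. Routes have
    fewer than $n$ hops, so $2n$ rounds suffice, each of cost at most
    $Kr_0R^3T(r_0)/n$. By Lemma \ref{thm:base}, the total is at most
    $Kr_0^{\alpha+5}R^3$.
\end{proof}

\section{Proof of Theorems \ref{thm:unicast} and \ref{thm:multicast}}
\label{sec:proof}

Theorem \ref{thm:unicast} is the restriction of Theorem \ref{thm:multicast}
to unicast traffic matrices, so we prove the latter. By Section
\ref{sec:regular}, with probability $1-o(1)$ the placement is regular and
\eqref{eq:standing} holds. Condition \eqref{eq:balanced} is unaffected by
scaling $\lambda$. The outer bound therefore follows at once from Lemma
\ref{thm:converse}.

For the inner bound, let $\lambda\in\hLbmc(n)$. Consider the tree whose
internal vertices are the $s_\ell$-squares with $0\leq\ell\leq L$, ordered by
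inclusion, and whose leaves are the sets $\{u\}$, each attached to its
$s_L$-square. Send the message for $(u,W)$, of size $\lambda_{u,W}$, along the
smallest subtree containing the leaves of $\{u\}\cup W$. The edge between a
vertex $S$ and its parent $S'$ then carries total size $\lambda(S)$ upward and
$\lambda(S^c)$ downward.

To carry this out in the wireless network, consider all maps $\phi$ that
assign to each vertex $S$ a node $\phi(S)\in S$. Cut every message into equal
pieces, one for each $\phi$. For the piece labeled $\phi$, the node $\phi(S)$
plays the role of the vertex $S$. We process the edges level by level, first
upward and then downward.

Each pair $(a,b)\in S\times S'$ equals $(\phi(S),\phi(S'))$ for a fraction
$1/(\abs{S}\abs{S'})$ of the maps, and within one level $a$ determines $S$.
Also $a\sim_{s'}b$, where $s'$ is the sidelength of $S'$. Hence one level, in
either direction, costs at most
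\begin{equation}
    \label{eq:level}
    \max_S\frac{\lambda(S)+\lambda(S^c)}{\abs{S}\abs{S'}}\,T(s'),
\end{equation}
the maximum being over the vertices $S$ of that level.

If these vertices are $s$-squares, then $s'=2s$ and
$\abs{S}\abs{S'}\geq s^4$. By \eqref{eq:balanced} and \eqref{eq:cuts}, the
numerator is at most $(1+\gamma(n))s^{4-\ald}$. So Lemma \ref{thm:exchange}
bounds \eqref{eq:level} by $K(1+\gamma(n))\log^{\alpha+5}(n)$.

If they are leaves, then $s'=s_L$ and $\abs{S'}\geq s_L^2/2$, and the
numerator is at most $1$. So Lemma \ref{thm:exchange} bounds \eqref{eq:level}
by $K\log^{\alpha+5}(n)s_L^{\ald-2}$.

Summing over the at most $\log(n)$ levels, the total cost is less than
\begin{equation*}
    K\log^{\alpha+6}(n)\big(\gamma(n)+s_L^{\ald-2}\big)=1/b_1(n).
\end{equation*}
Thus $b_1(n)\lambda$ is achievable, and the proof is complete. \qed

\section{Discussion}
\label{sec:discussion}

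The proof has two further consequences, neither of which is needed above.

\subsection{Second-Order Asymptotics}

In deriving the two inclusions we used only that $s_L$ is a scale. We may
therefore impose \eqref{eq:balanced} and \eqref{eq:cuts} down to $s_L=r_0$.
There are still at most $2n$ cuts, and now
\begin{equation*}
    1/b_1(n)\leq K(1+\gamma(n))\log^{\alpha+7}(n).
\end{equation*}
For poly-logarithmic $\gamma(n)$, this is a poly-logarithmic approximation
for every $\alpha>2$. In \cite{ngs}, such an approximation is indicated only
for $\alpha>3$.

Similarly, let each node be source and destination exactly once. Spreading
each message evenly over all nodes and then collecting it costs at most
$2T(\sqrt{n})/n$. By Lemma \ref{thm:exchange}, the per-node rate
$n^{1-\alpha/2}/(K\log^4(n))$ is achievable. For random extended networks
with $\alpha\in(2,3)$, this replaces the losses $n^{\varepsilon}$ of
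\cite{ozg} and $n^{o(1)}$ of \cite{nie,xie} by $O(\log^4(n))$. Our constant
grows without bound as $\alpha\to 2$.

\subsection{Large Path-Loss Exponent Regime}

It is shown in \cite{ngs} that balance can be dispensed with for $\alpha>5$.
In fact $\alpha\geq 4$ is enough. Repeat the proof of Lemma
\ref{thm:converse} with the transmitters in $S^c$ and the receivers in the
$s$-square $S$. Again at most $Ksr_0$ receivers lie outside $F$. The matrix
$\bM_r$ now has at most $Kr\max\{r,s\}$ nonzero columns, so the bound in
\eqref{eq:onescale} becomes
\begin{equation*}
    Kr^{3-\alpha}\max\{r,s\}\leq Ks.
\end{equation*}
Hence every achievable $\lambda$ satisfies $\lambda(S^c)\leq K\log^2(n)s$.
Section \ref{sec:proof} used balance only to bound $\lambda(S)+\lambda(S^c)$.
So for $\alpha\geq 4$, if this sum replaces $\lambda(S)$ in \eqref{eq:cuts},
both theorems hold for the entire unicast and multicast capacity regions,
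with $\gamma(n)$ replaced by $1$ in $b_1(n)$.

\section{Conclusions}
\label{sec:conclusions}

We have derived the scaling of the balanced unicast and multicast capacity
regions from the block estimate \eqref{eq:good}. A sum over scales turns this
estimate into the outer bound. A matched filter turns it into a recursion for
all-to-all traffic, which contracts because $\alpha>2$. Averaging over
representatives in the dyadic tree then gives the inner bound for all
balanced traffic.

\begin{thebibliography}{99}

\bibitem{ngs}
U.~Niesen, P.~Gupta, and D.~Shah, ``The balanced unicast and multicast
capacity regions of large wireless networks,'' \emph{IEEE Trans. Inf.
Theory}, vol.~56, no.~5, 2010. arXiv:0809.1344.

\bibitem{gup}
P.~Gupta and P.~R. Kumar, ``The capacity of wireless networks,'' \emph{IEEE
Trans. Inf. Theory}, vol.~46, no.~2, 2000.

\bibitem{ozg}
A.~\"Ozg\"ur, O.~L\'ev\^eque, and D.~Tse, ``Hierarchical cooperation achieves
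optimal capacity scaling in ad hoc networks,'' \emph{IEEE Trans. Inf.
Theory}, vol.~53, no.~10, 2007. arXiv:cs/0611070.

\bibitem{mono}
A.~\"Ozg\"ur, O.~L\'ev\^eque, and D.~Tse, ``Operating regimes of large
wireless networks,'' \emph{Foundations and Trends in Networking}, vol.~5,
no.~1, 2010.

\bibitem{nie}
U.~Niesen, P.~Gupta, and D.~Shah, ``On capacity scaling in arbitrary wireless
networks,'' \emph{IEEE Trans. Inf. Theory}, vol.~55, no.~9, 2009.
arXiv:0711.2745.

\bibitem{ozl}
A.~\"Ozg\"ur and O.~L\'ev\^eque, ``Throughput-delay trade-off for
hierarchical cooperation in ad hoc wireless networks,'' arXiv:0802.2013,
2008.

\bibitem{xie}
L.-L. Xie, ``On information-theoretic scaling laws for wireless networks,''
arXiv:0809.1205, 2008.

\bibitem{nia}
U.~Niesen, ``Interference alignment in dense wireless networks,''
arXiv:0912.0868, 2009.

\bibitem{had}
S.~Haddad and O.~L\'ev\^eque, ``On the broadcast capacity of large wireless
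networks at low SNR,'' arXiv:1509.05856, 2015.

\bibitem{gre}
L.~Greengard and V.~Rokhlin, ``A fast algorithm for particle simulations,''
\emph{J. Comput. Phys.}, vol.~73, no.~2, 1987.

\bibitem{mag}
B.~M. Maggs, F.~Meyer auf der Heide, B.~V\"ocking, and M.~Westermann,
``Exploiting locality for data management in systems of limited bandwidth,''
in \emph{Proc. IEEE FOCS}, 1997.

\bibitem{val}
L.~G. Valiant and G.~J. Brebner, ``Universal schemes for parallel
communication,'' in \emph{Proc. ACM STOC}, 1981.

\bibitem{ver}
R.~Vershynin, \emph{High-Dimensional Probability}. Cambridge University
Press, 2018.

\bibitem{cov}
T.~M. Cover and J.~A. Thomas, \emph{Elements of Information Theory}, 2nd~ed.
Wiley, 2006.

\end{thebibliography}

\end{document}
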